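# Eigenvalue quartets and Krein signature for solitons in Wadati potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quartet symmetry of the linear stability spectrum is proved for all solitons of the cubic nonlinear Schrödinger equation with the complex potential $g^2+ig'$, where $g$ is a real function without any symmetry. This answers a question of Yang and Nixon. The proof also settles a conjecture of Zezyulin for the equation with a derivative nonlinearity. The symmetry is due to a third-order differential operator that intertwines the linearization with its adjoint. The same operator defines a Krein signature, which controls the onset of oscillatory instabilities. The symmetry is shown to fail for every non-cubic nonlinearity $F(|\psi|^2)\psi$, and for the cubic equation in two dimensions.

## 1. Introduction

The stability eigenvalues of a nonlinear wave are said to form *quartets* if every eigenvalue $\lambda$ is accompanied by $\bar\lambda$, $-\lambda$, and $-\bar\lambda$. This property keeps simple eigenvalues on the imaginary axis as parameters vary. It is familiar in Hamiltonian systems [1] and for $\mathcal{PT}$-symmetric states of $\mathcal{PT}$-symmetric systems [2]. A general system with gain and loss retains only the symmetry $\lambda\mapsto\bar\lambda$.

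The complex potentials $g^2+ig'$ with real $g$, introduced by Wadati [3], are $\mathcal{PT}$-symmetric if $g$ is even. For asymmetric $g$, they may still have a real spectrum [4, 5] and support continuous families of solitons [4, 6, 7]. For even $g$, they admit symmetry-breaking bifurcations [8].

Yang and Nixon [9] found numerically that solitons in asymmetric Wadati potentials have eigenvalue quartets, as do asymmetric solitons in symmetric Wadati potentials. They named the explanation of this fact as the most important question left by their work, and asked whether a Krein signature theory exists for these solitons. Zezyulin [10] observed quartets in a model with an additional derivative nonlinearity and conjectured that they are exact. He also left open whether that model has a conserved quantity. Recent studies of these potentials include [11, 12]. We know of no proof of the quartet symmetry in any of these cases.

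The closest analytical results concern two other situations. For the *linear* equation, Nixon and Yang [5] showed that $\partial_x+ig$ intertwines the Schrödinger operator with its adjoint. For $\mathcal{PT}$-symmetric nonlinear states, Chernyavsky and Pelinovsky [13] defined a Krein quantity by pairing an eigenvector with the adjoint eigenvector, and obtained a necessary condition for instability. Their quantity is real because of the $\mathcal{PT}$ symmetry, and its sign is fixed by continuation from a Hamiltonian limit.

We consider the nonlinear Schrödinger equation (NLSE)
$$
i\psi_t+\psi_{xx}+(g^2+ig')\psi+F(|\psi|^2)\psi+i\alpha(\partial_x-ig)(|\psi|^2\psi)=0,\qquad x\in\mathbb R, \tag{1}
$$
with real $g$, $F$, and $\alpha$. The model of [9] corresponds to $\alpha=0$ and $F(\rho)=\pm\rho$. The case $\alpha\ne0$ is equation (11) of [10], whose base function is $-g$. The conjecture in [10] was made for a linear $F$.

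For every linear $F$ and every $\alpha$, we prove that the whole stability spectrum of every soliton has the quartet symmetry. The isolated eigenvalues in a quartet have the same Jordan blocks. No restriction is placed on the amplitude of the soliton or on the strength of gain and loss. We then construct a Krein signature that needs neither a symmetry nor a continuation argument. The structure behind both results is the second Hamiltonian operator of the integrable NLSE, found by Magri [14], with $\partial_x$ replaced by $\partial_x\mp ig$.

Soliton families also exist for other nonlinearities and in two dimensions [7], but the quartet symmetry does not extend to them. For $\alpha=0$, we prove that it holds for all Wadati potentials *only if* $F$ is affine. We also prove that it fails for the cubic equation in two dimensions, in agreement with computations reported in [9].

Section 2 sets up the spectral problem and the Hamiltonian form of (1). Section 3 proves the quartet symmetry, and Section 4 develops the Krein signature. Section 5 constructs the examples without the symmetry. Section 6 lists the questions that remain.

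## 2. Stationary states, linearization, and Hamiltonian form

We write $\langle u,v\rangle=\int u\cdot\bar v\,dx$ and $H^\infty=\bigcap_nH^n$. The space $C_b^\infty$ consists of smooth functions that are bounded together with all derivatives. The operators $D_\pm:=\partial_x\pm ig$ are skew-symmetric, and $D_-D_+=\partial_x^2+g^2+ig'$.

For a stationary state $\psi=e^{i\mu t}\Phi(x)$ with $\mu\in\mathbb R$, we set
$$
\rho:=|\Phi|^2,\qquad a:=\mu-F(\rho),\qquad P:=D_+\Phi+i\alpha\rho\Phi .
$$
The stationary NLSE and the definition of $P$ give, respectively,
$$
D_-P=a\Phi,\qquad \bar\Phi P+\Phi\bar P=\rho'. \tag{2}
$$

**Assumption (A1).** The functions $g\in C_b^\infty(\mathbb R)$ and $F\in C^\infty([0,\infty))$ are real, and $\alpha\in\mathbb R$.

**Assumption (A2).** The function $\Phi\in C_b^\infty(\mathbb R)$ solves (2). We call it a *soliton* if also $0\neq\Phi\in L^2(\mathbb R)$.

**Remark 1.** Every $H^1$ solution of (2) satisfies (A2), by repeated use of the equation. Periodic waves and dark solitons are also allowed. No decay of $g$ is required.

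We introduce the column vectors
$$
e:=\begin{bmatrix}\Phi\\-\bar\Phi\end{bmatrix},\qquad f:=\begin{bmatrix}\Phi\\ \bar\Phi\end{bmatrix},\qquad h:=\begin{bmatrix}P\\ \bar P\end{bmatrix},
$$
and denote their pointwise conjugate transposes by $e^*,f^*,h^*$. Note that $f=\sigma_3e$ and $f^*e=0$, where $\sigma_3=\operatorname{diag}(1,-1)$. We also need two skew-symmetric matrix operators:
$$
\mathcal D:=\operatorname{diag}(D_-,D_+),\qquad \mathcal B:=\operatorname{diag}(D_+,-D_-)+i\alpha(\rho+ff^*).
$$

Substitute $\psi=e^{i\mu t}(\Phi+u)$ into (1) and keep the terms linear in $w=(u,\bar u)^T$. The result is $w_t=i\mathcal Lw$, where
$$
\mathcal L=\mathcal D\mathcal B-a\sigma_3+F'(\rho)\,ef^*,\qquad
\mathcal L^*=\mathcal B\mathcal D-a\sigma_3+F'(\rho)\,fe^*. \tag{3}
$$
Both operators act in $L^2(\mathbb R,\mathbb C^2)$ with domain $H^2$. Each equals $\sigma_3\partial_x^2$ plus a first-order operator with coefficients in $C_b^\infty$.

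We study the spectral problem $\mathcal Lw=\omega w$. The stability eigenvalue is $\lambda=i\omega$, so unstable eigenvalues correspond to $\operatorname{Im}\omega<0$.

**Lemma 1.** *The spectrum of $\mathcal L$ and the Jordan structure of its eigenvalues are invariant under $\omega\mapsto-\bar\omega$.*

*Proof.* The antilinear involution $(u,v)\mapsto(\bar v,\bar u)$ anticommutes with $\mathcal L$. ∎

The quartet symmetry is therefore equivalent to invariance under $\omega\mapsto\bar\omega$. We establish it under one more assumption.

**Assumption (A3).** $F(\rho)=\kappa\rho$ for some $\kappa\in\mathbb R$.

The first integral of the stationary equation found in [6, 10] takes the following form.

**Lemma 2.** *Under (A1)–(A3), the quantity*
$$
\Delta:=a^2+2\kappa|P|^2 \tag{4}
$$
*is independent of $x$. If $\Phi$ is a soliton, then $\Delta=\mu^2$.*

*Proof.* Equations (2) give $(|P|^2)'=a\rho'$, while $a'=-\kappa\rho'$. Hence $\Delta'=0$. If $\Phi\in L^2\cap C_b^\infty$, then $\Phi$ and $\Phi'$ vanish at infinity. ∎

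The next lemma provides the conservation law sought in [10]. For $\alpha=0$, it is due to Nixon and Yang [15].

**Lemma 3.** *Under (A1), the functional*
$$
Q(\psi):=\int_{\mathbb R}\Big[\operatorname{Im}(\bar\psi\psi_x)+g|\psi|^2+\frac\alpha2|\psi|^4\Big]dx \tag{5}
$$
*is constant on every solution $\psi\in C(I,H^2)\cap C^1(I,L^2)$ of (1), where $I$ is a time interval.*

*Proof.* Let $P=D_+\psi+i\alpha|\psi|^2\psi$. Then $\delta Q/\delta\bar\psi=-iP$ and $\psi_t=i(D_-P+F\psi)$. Therefore
$$
\frac{dQ}{dt}=-2\operatorname{Re}\langle D_-P+F\psi,P\rangle=-\int_{\mathbb R}F(|\psi|^2)\,\partial_x|\psi|^2\,dx=0. \qquad ∎
$$

**Remark 2.** Evaluate $e$ and $P$ at $\psi$, and put $\nabla Q=(-iP,i\bar P)^T$. Then $e^*\nabla Q=-i\partial_x|\psi|^2$. Under (A3), equation (1) becomes
$$
\partial_t(\psi,\bar\psi)^T=-\big(\mathcal D+\kappa\,e\,\partial_x^{-1}e^*\big)\nabla Q. \tag{6}
$$
The gauge transformation $\psi\mapsto e^{-i\int g}\psi$ turns the operator in (6) into Magri's operator [14]. Thus (1) is formally Hamiltonian in spite of gain and loss. At an equilibrium of a Hamiltonian system, the Poisson operator intertwines the linearization with its adjoint. We verify this relation directly below, in a form that avoids $\partial_x^{-1}$ and the Jacobi identity.

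## 3. Quartet symmetry of the spectrum

Assumptions (A1)–(A3) are in force in this section and the next. The computations in Lemmas 4–6 apply to smooth functions with no conditions at infinity.

**Lemma 4.** *For every scalar function $\beta$ and vector function $p$,*
$$
\mathcal B(e\beta)=h\beta+f\beta',\qquad \mathcal D(h\beta)=af\beta+h\beta', \tag{7}
$$
$$
e^*\mathcal Bp=(f^*p)'-h^*p,\qquad h^*\mathcal Dp=(h^*p)'-af^*p. \tag{8}
$$
*Moreover,*
$$
he^*+eh^*=\rho'\sigma_3. \tag{9}
$$

*Proof.* The first identity in (7) follows from the definition of $P$ and $f^*e=0$. The second is the equation $D_-P=a\Phi$ together with its conjugate. Identities (8) are the formal adjoints of (7). In (9), the off-diagonal entries cancel, and the diagonal entries are given by the second equation in (2). ∎

We call a pair $Y=(p,\beta)$ *admissible* if $\beta'=e^*p$. Every $p$ belongs to an admissible pair. For arbitrary pairs $Y$ and vectors $w$, define
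$$
\mathcal JY:=\mathcal Dp+\kappa e\beta,\qquad \mathcal Rw:=(\mathcal Bw,\,f^*w),\qquad ZY:=-(a\sigma_3p+\kappa h\beta,\;h^*p).
$$
By (3), we have $\mathcal L=\mathcal J\mathcal R-a\sigma_3$. Exchanging the order of the two factors leads to the operator
$$
\Lambda:=\mathcal R\mathcal J+Z.
$$

**Lemma 5.** *Let $Y=(p,\beta)$ be admissible. Then $\Lambda Y$ is admissible,*
$$
\Lambda Y=(\mathcal L^*p,\,Wp)\quad\text{with}\quad Wp:=f^*\mathcal Dp-h^*p, \tag{10}
$$
*and*
$$
\mathcal L\mathcal JY=\mathcal J\Lambda Y. \tag{11}
$$

*Proof.* By (7) and $\beta'=e^*p$,
$$
\mathcal R\mathcal JY=(\mathcal B\mathcal Dp+\kappa h\beta+\kappa fe^*p,\;f^*\mathcal Dp).
$$
Adding $ZY$ gives (10). Next, (8) and $e^*f=0$ give
$$
e^*\mathcal L^*p=(f^*\mathcal Dp)'-h^*\mathcal Dp-af^*p=(Wp)',
$$
so $\Lambda Y$ is admissible. Finally, we use $a'=-\kappa\rho'$, (7), and (9):
$$
\begin{aligned}
\mathcal JZY&=-\mathcal D(a\sigma_3p)-\kappa\mathcal D(h\beta)-\kappa eh^*p\\
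&=-a\sigma_3\mathcal Dp-\kappa af\beta+\kappa(\rho'\sigma_3-he^*-eh^*)p=-a\sigma_3\mathcal JY.
\end{aligned}
$$
Hence $\mathcal J\Lambda Y=(\mathcal J\mathcal R-a\sigma_3)\mathcal JY$, which is (11). ∎

The right-hand side of (10) does not contain $\beta$. Therefore $\mathcal J\Lambda Y$ is given by a differential operator acting on $p$:
$$
\mathcal Tp:=\mathcal D\mathcal L^*p+\kappa e\,Wp. \tag{12}
$$
An intertwining operator could annihilate eigenvectors, so we also need to invert $\mathcal T$. This can be done up to the polynomial
$$
q(\omega):=\omega^2(\omega^2-\Delta).
$$

**Lemma 6.** *The operator $\mathcal T$ is skew-symmetric on $H^3$. There is a differential operator $\mathcal S$ of order at most five, with coefficients in $C_b^\infty$, such that*
$$
\mathcal L\mathcal T=\mathcal T\mathcal L^*,\qquad \mathcal S\mathcal L=\mathcal L^*\mathcal S,\qquad \mathcal S\mathcal T=q(\mathcal L^*),\qquad \mathcal T\mathcal S=q(\mathcal L). \tag{13}
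$$

*Proof.* Let $Y=(p,\beta)$ be admissible. Lemma 5 gives $\mathcal L\mathcal Tp=\mathcal J\Lambda^2Y=\mathcal T\mathcal L^*p$.

The operator $Z$ is multiplication by the matrix
$$
Z=-\begin{bmatrix}a&0&\kappa P\\0&-a&\kappa\bar P\\ \bar P&P&0\end{bmatrix}.
$$
Its characteristic polynomial is $z^3-\Delta z$, so $Z^3=\Delta Z$. Consequently,
$$
\Lambda^3-\Delta\Lambda=(\Lambda-Z)\Lambda^2+Z(\Lambda-Z)\Lambda+(Z^2-\Delta)(\Lambda-Z).
$$
We insert $\Lambda-Z=\mathcal R\mathcal J$ and use (11). On admissible pairs, this gives
$$
\Lambda^3-\Delta\Lambda=\big[\mathcal R\mathcal L^2+Z\mathcal R\mathcal L+(Z^2-\Delta)\mathcal R\big]\mathcal J. \tag{14}
$$
Let $\mathcal S$ consist of the first two rows of the operator in brackets. Applying (14) to $\Lambda Y$ yields $\mathcal S\mathcal T=q(\mathcal L^*)$.

Since $\Delta$ is constant, the two identities proved so far imply
$$
(\mathcal S\mathcal L-\mathcal L^*\mathcal S)\mathcal T=0,\qquad(\mathcal T\mathcal S-q(\mathcal L))\mathcal T=0.
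$$
The leading term of $\mathcal T$ is $\sigma_3\partial_x^3$. By the existence theorem for linear differential equations, $\mathcal T$ maps $C^\infty(\mathbb R,\mathbb C^2)$ onto itself. This proves the remaining identities in (13).

Finally, let $p_1,p_2\in C_c^\infty$, and let $Y_2=(p_2,\beta_2)$ be admissible. Integrating by parts and using $(Wp_1)'=e^*\mathcal L^*p_1$, we obtain
$$
\langle\mathcal Tp_1,p_2\rangle=\langle\mathcal D\mathcal L^*p_1,p_2\rangle+\kappa\langle Wp_1,\beta_2'\rangle=-\langle\mathcal L^*p_1,\mathcal JY_2\rangle=-\langle p_1,\mathcal Tp_2\rangle.
$$
All integrands have compact support. The identity extends to $H^3$ by density. ∎

**Lemma 7.**

1. *If $q(\omega)\ne0$, then $\omega\in\operatorname{spec}\mathcal L$ if and only if $\omega\in\operatorname{spec}\mathcal L^*$.*
2. *Let $\mathbb D$ be a closed disk that contains no zero of $q$ and whose boundary does not meet $\operatorname{spec}\mathcal L$. Let $X$ and $X^\#$ be the ranges of the Riesz projections $\Pi$ and $\Pi^\#$ of $\mathcal L$ and $\mathcal L^*$ for $\mathbb D$. Then $\mathcal T:X^\#\to X$ is a bijection.*

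*Proof.* By elliptic regularity, $w\in H^2$ and $(\mathcal L-\omega)w\in H^n$ imply $w\in H^{n+2}$. The same holds for $\mathcal L^*$.

Suppose that $\mathcal L-\omega$ is invertible. If $(\mathcal L^*-\omega)p=0$, then $p\in H^\infty$ and $(\mathcal L-\omega)\mathcal Tp=0$. Hence $\mathcal Tp=0$ and $q(\omega)p=\mathcal S\mathcal Tp=0$. Thus $\mathcal L^*-\omega$ is injective.

To prove surjectivity, write $q(z)-q(\omega)=(z-\omega)r(z)$ with a cubic polynomial $r$. For $v\in H^8$, the function
$$
p=\mathcal S(\mathcal L-\omega)^{-1}\mathcal Tv-r(\mathcal L^*)v
$$
belongs to $H^2$, and $(\mathcal L^*-\omega)p=q(\omega)v$ by (13). So the range of $\mathcal L^*-\omega$ contains $H^8$.

The resolvent $R_b=(\mathcal L^*-ib)^{-1}$ exists for large $b>0$, because $\|\partial_x(\sigma_3\partial_x^2-ib)^{-1}\|\le b^{-1/2}$. Every $v\in L^2$ satisfies
$$
v=(\mathcal L^*-\omega)R_bv+(\omega-ib)R_bv.
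$$
Four iterations express $v$ as an element of the range plus an element of $H^8$. Hence $\mathcal L^*-\omega$ is invertible. The converse follows by exchanging $\mathcal L$ with $\mathcal L^*$ and $\mathcal S$ with $\mathcal T$.

The spaces $X$ and $X^\#$ lie in the domains of all powers of the respective operators, hence in $H^\infty$. On $H^\infty$, the operators $\mathcal T$ and $\mathcal S$ intertwine the resolvents, and therefore the Riesz projections. Thus $\mathcal TX^\#\subset X$ and $\mathcal SX\subset X^\#$. By (13) and the spectral mapping theorem, $\mathcal S\mathcal T$ is invertible on $X^\#$ and $\mathcal T\mathcal S$ is invertible on $X$. ∎

We can now state the main result.

**Theorem 1.** *Assume (A1)–(A3), and suppose that $\Delta\ge0$. This holds for every soliton, and for every stationary state if $\kappa\ge0$. Then the spectrum of $\mathcal L$ is invariant under each of the maps*
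$$
\omega\mapsto\bar\omega,\qquad\omega\mapsto-\omega,\qquad\omega\mapsto-\bar\omega.
$$
*If $\omega$ is an isolated eigenvalue of finite algebraic multiplicity, then so are its three images, with Jordan blocks of the same sizes.*

*If $\Delta<0$, the same conclusions hold for all $\omega\ne\pm i\sqrt{-\Delta}$.*

*Proof.* By Lemma 1, it suffices to treat $\omega\mapsto\bar\omega$ for $\omega\notin\mathbb R$. In all cases covered by the theorem, $q(\bar\omega)\neq0$. If $\omega\in\operatorname{spec}\mathcal L$, then $\bar\omega\in\operatorname{spec}\mathcal L^*$, and Lemma 7 gives $\bar\omega\in\operatorname{spec}\mathcal L$.

Let $\omega$ be isolated and of finite algebraic multiplicity. Then $\bar\omega$ is an isolated eigenvalue of $\mathcal L^*$ with the same Jordan structure [16, Section III.6]. We apply Lemma 7 to a small disk centered at $\bar\omega$. It shows that $\bar\omega$ is isolated in $\operatorname{spec}\mathcal L$ and that $\mathcal L|_X$ is similar to $\mathcal L^*|_{X^\#}$. ∎

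**Remark 3.** The operator $\mathcal T$ produces the eigenvector for $\bar\omega$ from the *adjoint* eigenvector for $\omega$. This is consistent with the absence of any visible relation between the two eigenvectors computed in [9].

## 4. Krein signature and oscillatory instabilities

**Assumption (A4).** The number $\omega_0\in\mathbb R$ is an isolated eigenvalue of $\mathcal L$ of finite algebraic multiplicity, and $q(\omega_0)\ne0$.

**Remark 4.** For a soliton, the last condition only excludes $\omega_0=0$, because $\pm\mu$ lie in the essential spectrum. Indeed, cutoffs of $(e^{-i\int g},0)^T$ to long and distant intervals form a singular sequence for $\mathcal L+\mu$.

**Definition 1.** The *Krein signature* of $\omega_0$ is the pair $(n_+(\omega_0),n_-(\omega_0))$ of the numbers of positive and negative squares of the form
$$
[p_1,p_2]:=\langle i\mathcal Tp_1,p_2\rangle \tag{15}
$$
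on the generalized eigenspace of $\mathcal L^*$ at $\omega_0$.

**Remark 5.** For a simple eigenvalue, $[p,p]$ pairs the eigenvector $w=i\mathcal Tp$ with the adjoint eigenvector $p$. The use of such a pairing as a Krein quantity is taken from [13]. Here the relation $w=i\mathcal Tp$ makes the pairing real and determines its sign.

**Lemma 8.** *Let the disk $\mathbb D$ in Lemma 7 be centered on $\mathbb R$. Then (15) is a nondegenerate Hermitian form on $X^\#$, and $[\mathcal L^*p_1,p_2]=[p_1,\mathcal L^*p_2]$.*

*Proof.* The form is Hermitian because $\mathcal T$ is skew-symmetric. The last assertion follows from $\mathcal T\mathcal L^*=\mathcal L\mathcal T$.

Since $\mathbb D$ is symmetric about $\mathbb R$, we have $\Pi^\#=\Pi^*$. For $p\in X^\#$ and $v\in L^2$,
$$
\langle i\mathcal Tp,v\rangle=\langle i\Pi\mathcal Tp,v\rangle=[p,\Pi^\#v].
$$
If $[p,\cdot]$ vanishes on $X^\#$, then $\mathcal Tp=0$, and $p=0$ by Lemma 7. ∎

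**Theorem 2.** *Let $g,\Phi,\mu,\kappa,\alpha$ satisfy (A1)–(A3) and depend continuously on a parameter $\gamma$, with $g$ and $\Phi$ continuous in every $C_b^n$ norm. Assume (A4) at $\gamma=0$, and fix a sufficiently small disk $\mathbb D$ centered at $\omega_0$. Let $N(\gamma)$ be the total algebraic multiplicity of the unstable eigenvalues of $\mathcal L_\gamma$ in $\mathbb D$. Then, for small $|\gamma|$ and both signs,*
$$
N(\gamma)+\sum_{\omega\in\mathbb D\cap\mathbb R\cap\operatorname{spec}\mathcal L_\gamma}n_\pm(\omega)=n_\pm(\omega_0), \tag{16}
$$
*where the right-hand side is evaluated at $\gamma=0$.*

*In particular, an eigenvalue of definite signature produces no unstable eigenvalues. Two simple real eigenvalues that merge into a double eigenvalue at $\omega_0$ can leave the real axis only if their signatures are opposite.*

*Proof.* The resolvents on $\partial\mathbb D$ depend continuously on $\gamma$ as maps $H^n\to H^{n+2}$. Hence $\Pi^\#_\gamma=(\Pi^\#_\gamma)^2$ is continuous as a map $L^2\to H^4$, and it has constant rank. If $\{p_j\}$ is a basis of $X_0^\#$, then $\{\Pi_\gamma^\#p_j\}$ is a basis of $X_\gamma^\#$. The Gram matrix of (15) in this basis is continuous and nonsingular, so its signature is constant.

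The rest is the classical argument of Krein theory [1]. By Lemma 8, the generalized eigenspaces of $\mathcal L^*_\gamma$ at $\omega$ and $\omega'$ are orthogonal in (15) unless $\omega'=\bar\omega$. Let $X_+$ and $X_-$ be the sums of these spaces over the upper and lower open half-disks. Then $X_\gamma^\#$ is the orthogonal sum of $X_+\oplus X_-$ and the generalized eigenspaces at real eigenvalues.

The form is nondegenerate on $X_+\oplus X_-$ and vanishes on each of the two summands. Both summands therefore have dimension $N(\gamma)$, and their sum has signature $(N(\gamma),N(\gamma))$. This proves (16). ∎

**Remark 6.** Theorem 2 covers both defective and semisimple collisions. It shows that the pseudo-Hamiltonian–Hopf bifurcations of [9] obey the same signature rule as Hamiltonian–Hopf bifurcations.

## 5. Examples without the quartet symmetry

In this section we set $\alpha=0$, drop (A3), and write $H:=D_-D_+$. The examples are weakly nonlinear states in a potential with two bound states.

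**Lemma 9.** *Let $\nu\ne0$ be a real, isolated, algebraically simple eigenvalue of $H$ with eigenfunction $\phi$. Then $Q(\phi)\ne0$, and every bounded real function $m$ satisfies*
$$
\operatorname{Im}\frac{\int m\phi^2dx}{\int\phi^2dx}=\frac1{2Q(\phi)}\int m\,(|\phi|^2)'dx. \tag{17}
$$

*Proof.* The kernel of $H^*-\nu$ is spanned by $\bar\phi$, so simplicity gives $\int\phi^2\ne0$. We use the relation $\bar HD_+=D_+H$ from [5]. It implies that $\overline{D_+\phi}=c\phi$ for a constant $c$. Moreover, $c\ne0$ because $D_-D_+\phi\ne0$. Hence
$$
c\phi^2=\tfrac12(|\phi|^2)'-i\operatorname{Im}(\bar\phi D_+\phi),\qquad c\int\phi^2dx=-iQ(\phi).
$$
Dividing the first identity by the second gives (17). ∎

We use the reflectionless two-soliton potentials, in the spirit of [3]. For $0<k<1$ and $s\geq0$, put
$$
\chi_0=e^x+ie^{-x},\qquad\chi_1=se^{kx}+ie^{-kx},\qquad\tau=\chi_0\chi_1'-\chi_0'\chi_1,
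$$
and define
$$
g=2\operatorname{Im}\frac{\tau'}\tau,\qquad\phi_0=\frac{\chi_1}\tau,\qquad\phi_1=\frac{\chi_0}\tau. \tag{18}
$$

**Lemma 10.** *For $s>0$, the function $g$ belongs to the Schwartz class, and*
$$
\operatorname{spec}H=(-\infty,0]\cup\{k^2,1\}.
$$
*The eigenvalues $1$ and $k^2$ are algebraically simple, with eigenfunctions $\phi_0$ and $\phi_1$, respectively.*

*Proof.* Let $\zeta=\chi_0\bar\chi_1$. Since $\chi_0'=\bar\chi_0$ and $\chi_1'=k\bar\chi_1$, we have
$$
\tau=k\zeta-\bar\zeta,\qquad\tau'=(k^2-1)\chi_0\chi_1,\qquad\tau''=(k^2-1)(\bar\zeta+k\zeta). \tag{19}
$$
In particular, $|\tau|\ge(1-k)|\zeta|>0$. As $x\to\pm\infty$, the function $\tau'/\tau\mp(1+k)$ decays exponentially with all its derivatives.

Formulas (19) give $\operatorname{Re}(\bar\tau\tau'')=|\tau'|^2$, which is equivalent to $g^2+ig'=2(\tau'/\tau)'$. Therefore
$$
H(\chi/\tau)=(\chi''\tau-2\chi'\tau'+\chi\tau'')/\tau^2
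$$
for any function $\chi$. Together with (19), this yields $H\phi_0=\phi_0$ and $H\phi_1=k^2\phi_1$.

The essential spectrum is $(-\infty,0]$, since the potential decays. By Crum's formula [17], the Wronskian quotient $\operatorname{Wr}(\chi_0,\chi_1,e^{zx})/\tau$ solves $H\varphi=z^2\varphi$. After division by $e^{zx}$, it tends to $(z\mp1)(z\mp k)$ as $x\to\pm\infty$. Up to a nonvanishing factor, the Evans function in $\operatorname{Re}z>0$ is thus $(z-1)(z-k)$. Its zeros give the remaining spectrum, and their orders are the algebraic multiplicities [1]. ∎

**Lemma 11.** *Let $G\in C^\infty([0,\infty))$ be real and not affine. Then there are $k\in(0,1)$, $s>0$, and $A>0$ such that*
$$
I:=\int_{\mathbb R}G(A^2|\phi_0|^2)\,(|\phi_1|^2)'dx\ne0. \tag{20}
$$

*Proof.* We may assume $G(0)=0$. Choose $R>0$ such that $G$ is not linear on $[0,R]$, and put $A^2=2(1-k^2)R$. Suppose that $I=0$ for all $k\in(0,1)$ and $s>0$.

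By (19), we have $|\phi_0|\le Ce^{-|x|}$ and $|\phi_1|+|\phi_1'|\le Ce^{kx}$, with $C$ independent of $s$. The integrand in (20) is therefore bounded by $Ce^{-2|x|+2kx}$, and we may let $s\to0$.

At $s=0$, introduce the variable $z=2x+\log\frac{1+k}{1-k}$. Then (18) gives
$$
A^2|\phi_0|^2=R\operatorname{sech}z,\qquad|\phi_1|^2=c_ke^{kz}(1+k^2-2k\tanh z),\qquad c_k>0.
$$
Let $\theta(z)=\frac d{dz}G(R\operatorname{sech}z)$. Integration by parts shows that, for all $k\in(0,1)$,
$$
0=\int_{\mathbb R}\theta\,e^{kz}(1+k^2-2k\tanh z)\,dz=\int_{\mathbb R}e^{kz}\big[\theta''+2(\theta\tanh z)'+\theta\big]dz.
$$
The expression in brackets is $O(e^{-|z|})$. The last integral is therefore analytic in the strip $|\operatorname{Re}k|<1$, and it vanishes there. By uniqueness of the Fourier transform,
$$
\theta''+2(\theta\tanh z)'+\theta=0,\qquad\theta(0)=0.
$$
The solutions of this problem are the multiples of $\operatorname{sech}z\tanh z$. Thus $G(R\operatorname{sech}z)$ is a multiple of $\operatorname{sech}z$, contrary to the choice of $R$. ∎

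**Theorem 3.** *Let $\alpha=0$, and let $F\in C^\infty([0,\infty))$ be real and not affine. Then there are a real Schwartz function $g$, for which $H$ has real spectrum, and a soliton of (1) with the following property. The operator $\mathcal L$ has a simple unstable eigenvalue $\omega$, while neither $\bar\omega$ nor $-\omega$ belongs to its spectrum.*

*Proof.* The function $G(\rho)=(\rho F(\rho))'$ is not affine. Take $g$ and $A$ from Lemma 11, and replace $F$ by $\varepsilon F$ for the moment.

We first construct the soliton. As in [7], the conservation law removes one solvability condition. Consider the equation
$$
H\Phi+\varepsilon F(|\Phi|^2)\Phi=\mu\Phi,\qquad\Phi=A\phi_0+\xi,\qquad\int\xi\phi_0\,dx=0, \tag{21}
$$
with unknowns $\xi\in H^2$ and $\mu\in\mathbb C$. At $(\xi,\mu,\varepsilon)=(0,1,0)$, its linearization is $(\dot\xi,\dot\mu)\mapsto(H-1)\dot\xi-\dot\mu A\phi_0$. This map is an isomorphism onto $L^2$ by Lemma 10. The implicit function theorem in real Banach spaces gives a smooth branch $(\Phi_\varepsilon,\mu_\varepsilon)$.

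Take the inner product of (21) with $D_+\Phi$. Both terms on the left have zero real part, as in Lemma 3, and $\langle\Phi,D_+\Phi\rangle=-iQ(\Phi)$. Hence
$$
Q(\Phi_\varepsilon)\operatorname{Im}\mu_\varepsilon=0. \tag{22}
$$
Since $Q(\phi_0)\ne0$, the number $\mu_\varepsilon$ is real for small $\varepsilon$, and $\Phi_\varepsilon$ is a soliton.

Its linearization $\mathcal L_\varepsilon$ is a smooth bounded perturbation of $\mathcal L_0=\operatorname{diag}(H-1,1-\bar H)$. By Lemma 10, $\omega_0=k^2-1$ is an isolated simple eigenvalue of $\mathcal L_0$, with eigenvector $(\phi_1,0)^T$. It continues to a simple eigenvalue $\omega_\varepsilon$, which is the only spectral point in a fixed disk centered at $\omega_0$. First-order perturbation theory gives
$$
\omega_\varepsilon=k^2-\mu_\varepsilon+\varepsilon\frac{\int G(A^2|\phi_0|^2)\phi_1^2dx}{\int\phi_1^2dx}+O(\varepsilon^2).
$$
By (17) and (20),
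$$
\operatorname{Im}\omega_\varepsilon=\frac{\varepsilon I}{2Q(\phi_1)}+O(\varepsilon^2)\ne0
$$
for small $\varepsilon>0$. Hence $\bar\omega_\varepsilon\notin\operatorname{spec}\mathcal L_\varepsilon$, and Lemma 1 excludes $-\omega_\varepsilon$ as well.

The reflection $g(x)\mapsto g(-x)$, $\Phi(x)\mapsto\overline{\Phi(-x)}$ conjugates the spectrum, so we can arrange that $\operatorname{Im}\omega_\varepsilon<0$. Finally, the scaling
$$
g\mapsto\varepsilon^{-1/2}g(\varepsilon^{-1/2}x),\qquad\Phi\mapsto\Phi(\varepsilon^{-1/2}x),\qquad\mu\mapsto\mu/\varepsilon
$$
restores the nonlinearity $F$ and divides both spectra by $\varepsilon$. ∎

**Remark 7.** A constant term in $F$ can be absorbed into $\mu$. For $\alpha=0$, Theorems 1 and 3 therefore show that the quartet symmetry holds for all solitons in all Wadati potentials if and only if $F$ is affine. It fails, for instance, for cubic–quintic and saturable nonlinearities. The instability in Theorem 3 arises without a collision of eigenvalues.

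Our last example concerns the two-dimensional equation
$$
i\psi_t+\psi_{xx}+\psi_{yy}+\big[g^2(x)+ig'(x)+U(y)\big]\psi+\kappa|\psi|^2\psi=0,\qquad\kappa=\pm1, \tag{23}
$$
with real $U$. Transverse excitations in a tight waveguide are known to generate an effective quintic term [18]. We show that this term destroys the symmetry.

**Theorem 4.** *For each sign of $\kappa$, there are real Schwartz functions $g$ and $U$ and a soliton of (23) whose linearization $\mathcal L$ has a simple eigenvalue $\omega$ with $\bar\omega\notin\operatorname{spec}\mathcal L$.*

*Proof.* Take $g$ from Lemma 11 with $G(\rho)=\rho^2$, and write $\rho_0=|\phi_0|^2$. By (17),
$$
\operatorname{Im}\frac{\int\rho_0^2\phi_1^2dx}{\int\phi_1^2dx}\ne0. \tag{24}
$$

The operator $K=-\partial_y^2+1-2\operatorname{sech}^2y$ has spectrum $\{0\}\cup[1,\infty)$. Its kernel is spanned by $\eta=2^{-1/2}\operatorname{sech}y$. Let $E$ be the orthogonal projection of $L^2(\mathbb R^2)$ onto functions of the form $u(x)\eta(y)$, and let $E^\perp=1-E$. Consider
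$$
i\psi_t+\mathbf H\psi+\varepsilon|\psi|^2\psi=0,\qquad\mathbf H:=H-\delta^{-1}K,\qquad\delta>0.
$$
For $\varepsilon\neq0$, a phase rotation and a scaling of $x,y,t$ reduce this equation to (23) with $\kappa=\operatorname{sign}\varepsilon$.

On the range of $E$, the operator $\mathbf H$ acts as $H$. On the range of $E^\perp$,
$$
\operatorname{Re}\langle\mathbf Hu,u\rangle\le(\|g\|_\infty^2-\delta^{-1})\|u\|^2 .
$$
For small $\delta$, the spectrum of $\mathbf H$ in the open right half-plane thus consists of the simple eigenvalues $1$ and $k^2$. For $z\in[0,2]$, let $\mathcal G_z$ be the inverse of $z-\mathbf H$ on the range of $E^\perp$, extended by zero. Then
$$
\delta^{-1}\mathcal G_z=\big(K+\delta(z-H)\big)^{-1}E^\perp\to K^{-1}E^\perp\quad\text{strongly as }\delta\to0. \tag{25}
$$
Indeed, these operators are uniformly bounded, and the resolvent identity gives convergence on products $u(x)v(y)$ with $u\in H^2$. The same limit holds for the complex conjugate operators $\bar{\mathcal G}_z$.

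Fix a small $\delta$. The construction (21), with $\mathbf H$ and $\phi_0\eta$ in place of $H$ and $A\phi_0$, gives a smooth branch $(\Phi_\varepsilon,\mu_\varepsilon)$ in $H^2(\mathbb R^2)\times\mathbb C$. Identity (22) remains valid, with $Q$ integrated over $\mathbb R^2$, because $K$ is symmetric and commutes with $D_+$. Hence $\mu_\varepsilon$ is real. As before, the linearization has a simple eigenvalue $\omega_\varepsilon$, which is its only spectral point near $\omega_0=k^2-1$.

Let $\hat\Phi_\varepsilon,\hat\mu_\varepsilon,\hat{\mathcal L}_\varepsilon,\hat\omega_\varepsilon$ be the one-dimensional objects obtained from (21) with $A=1$ and $F(\rho)=\rho\int\eta^4dy$. By Theorem 1, the eigenvalue $\hat\omega_\varepsilon$ is real. Projecting the stationary equation by $E$ and $E^\perp$ gives
$$
\Phi_\varepsilon=\hat\Phi_\varepsilon\eta+\varepsilon\Psi+O(\varepsilon^2),\qquad\Psi:=\mathcal G_1(\rho_0\phi_0\eta^3),\qquad\mu_\varepsilon=\hat\mu_\varepsilon+O(\varepsilon^2).
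$$
The linearization is
$$
\mathcal L_\varepsilon=\operatorname{diag}(\mathbf H-\mu_\varepsilon,\;\mu_\varepsilon-\bar{\mathbf H})+\varepsilon\begin{bmatrix}2|\Phi_\varepsilon|^2&\Phi_\varepsilon^2\\-\bar\Phi_\varepsilon^2&-2|\Phi_\varepsilon|^2\end{bmatrix}.
$$

The $E^\perp$ block of $\mathcal L_\varepsilon-\omega_\varepsilon$ is invertible, and the off-diagonal blocks are $O(\varepsilon)$. We eliminate the $E^\perp$ component of the eigenvector. It follows that $\omega_\varepsilon$ is an eigenvalue of
$$
\hat{\mathcal L}_\varepsilon-(\mu_\varepsilon-\hat\mu_\varepsilon)\sigma_3+\varepsilon^2\mathcal E+O(\varepsilon^3),
$$
where the remainder is measured in the operator norm. The operator $\mathcal E$ is bounded, and its upper left entry is
$$
\mathcal E_{11}u=\int_{\mathbb R}\eta^3\Big[4u\operatorname{Re}(\bar\phi_0\Psi)+4\rho_0\,\mathcal G_{k^2}(\rho_0u\eta^3)+\phi_0^2\,\bar{\mathcal G}_{2-k^2}(\bar\phi_0^2u\eta^3)\Big]dy.
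$$
The first term comes from the correction $\Psi$ to the soliton, and the other two come from the elimination.

The numbers $\hat\omega_\varepsilon$, $\mu_\varepsilon$, and $\hat\mu_\varepsilon$ are real. Perturbation theory for a simple eigenvalue therefore yields
$$
\operatorname{Im}\omega_\varepsilon=\varepsilon^2\operatorname{Im}\frac{\int\phi_1\mathcal E_{11}\phi_1\,dx}{\int\phi_1^2dx}+O(\varepsilon^3). \tag{26}
$$
By (25), as $\delta\to0$,
$$
\delta^{-1}\mathcal E_{11}\phi_1\to9c\,\rho_0^2\phi_1\quad\text{in }L^2,\qquad c:=\langle K^{-1}E^\perp\eta^3,E^\perp\eta^3\rangle_{L^2(dy)}>0.
$$
In view of (24), we can fix $\delta$ so that the coefficient of $\varepsilon^2$ in (26) is nonzero. Then $\omega_\varepsilon\notin\mathbb R$ for all small $\varepsilon\ne0$ of either sign. Since $\omega_\varepsilon$ is the only spectral point near $\omega_0$, its conjugate is not in the spectrum. ∎

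## 6. Discussion

The eigenvalue quartets observed in [9, 10] are exact. They follow from the identities (13), which also supply a Krein signature for solitons without any spatial symmetry. Soliton families and eigenvalue quartets turn out to have different origins. The families need only the conserved functional $Q$, whereas the quartets rely on the Hamiltonian form (6).

Three questions are not settled here. First, for states on a nonzero background with $\Delta<0$, Theorem 1 says nothing about the two real values $\lambda=\pm\sqrt{-\Delta}$. This exception does not occur for solitons.

Second, Theorem 2 is local in the spectral plane. It does not describe eigenvalues that emerge from the origin or from the essential spectrum.

Finally, the question of nonlinear stability raised in [9] remains open. The Hamiltonian $Q$ contains the momentum and is unbounded from both sides, so the usual energy method does not apply directly.
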